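\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pdim}{\operatorname{pdim}}
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim #1:}}
\newcommand{\pfclaim}[1]{\smallskip\noindent{\bf Proof of Claim #1:}}
\newcommand{\eclaim}{\hfill$\Box$\medskip}

\begin{document}

\title{The exact asymptotic dimension of intersection graphs of balls, spheres and fat sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the class of intersection graphs of balls in $\R^n$ has asymptotic dimension exactly $n$, and that the same holds for spheres when $n\ge2$. This improves the upper bound $n+1$ of Liu and Norin and confirms a conjecture of Davies, Georgakopoulos, Hatzel and McCarty. We also obtain the value $n$ for compact convex sets of bounded aspect ratio, answering a question of Dvo\v{r}\'ak and Norin.

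More generally, the upper bound $n$ holds for space-filling families of fat sets in every metric space whose balls, after rescaling, embed uniformly in $\R^n$. Examples include compact Riemannian $n$-manifolds and Carnot groups of topological dimension $n$. We show that fatness cannot be replaced by convexity when $n\geq 3$, and that the hypothesis on the space cannot be replaced by being doubling and of Assouad-Nagata dimension $n$.
\end{abstract}

\section{Introduction}

A graph that is represented by well-shaped objects in a space of small dimension can be expected to have small dimension itself. The representations that we consider are by intersection. Given a family $\F$ of sets, with repetitions allowed, the \emph{intersection graph} $I(\F)$ has a vertex for each member of $\F$, and two vertices are adjacent when the corresponding members meet. The dimension that we consider is the asymptotic dimension of Gromov \cite{G93}. For intersection graphs of balls or spheres in $\R^n$ it was known to be $n$ or $n+1$. In this paper we show that it is $n$.

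We begin with the definitions. A finite sequence in a metric space is an \emph{$r$-chain} if consecutive terms are at distance at most $r$. A set is \emph{$(r,D)$-controlled} if every $r$-chain in it has diameter at most $D$, and a coloring is \emph{$(r,D)$-controlled} if each color class is. A finite or infinite graph $G$ carries its shortest-path metric $\dist$, which may take the value $\infty$. A class of graphs, or of metric spaces, has \emph{asymptotic dimension} at most $n$ if for every positive integer $r$ there exists $D$ such that each member of the class has an $(r,D)$-controlled $(n+1)$-coloring. A metric space has \emph{Assouad-Nagata dimension} at most $n$ if, for some constant $c$, it has an $(r,cr)$-controlled $(n+1)$-coloring for every real $r>0$. See \cite{BD08} for background.

\subsection{Fat families}

Let $(X,d)$ be a metric space, and write $B(x,r)$ for its closed balls. Following Dvo\v{r}\'ak and Norin \cite{DN}, we call a family of bounded subsets of $X$ \emph{$f$-space-filling}, where $f:\R_+\to\R_+$, if for all $r,s>0$ no ball of radius $r$ meets more than $f(r/s)$ pairwise disjoint members of diameter at least $s$. They bounded the asymptotic dimension of the resulting intersection graphs by $2n+1$ when $X$ has Assouad-Nagata dimension $n$. Liu and Norin improved this as follows.

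\begin{theorem}[{\cite[Theorem 1.3]{LN}}]\label{t:LN}
Let $n\ge1$, let $X$ have Assouad-Nagata dimension at most $n$, and let $f:\R_+\to\R_+$. Then the class of intersection graphs of $f$-space-filling families in $X$ has asymptotic dimension at most $n+1$.
\end{theorem}

They also showed that $n+1$ is attained by certain families of finite subsets of $\R^n$. This leaves open the geometric cases that motivated the theorem. The \emph{aspect ratio} of a compact convex set in $\R^n$ is its diameter divided by the least width of a slab containing it. Dvo\v{r}\'ak and Norin \cite{DN} asked whether the bound $n$ holds for convex sets of bounded aspect ratio, and the exact value for balls is asked for in \cite[Question 1.1]{LN}. We answer both questions.

\begin{theorem}\label{t:balls}
For every positive integer $n$, the class of intersection graphs of families of closed balls in $\R^n$ has asymptotic dimension exactly $n$. For every $\alpha\ge1$, the same is true for families of compact convex sets in $\R^n$ of aspect ratio at most $\alpha$.
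\end{theorem}

The value $n$ was previously known for unit balls \cite{BBEGLPS}, for intervals, and for $n=2$, where it follows from the theorem of Davies \cite{Dav} that string graphs have asymptotic dimension at most $2$.

Theorem \ref{t:balls} is a special case of our main result, which needs neither convexity nor connectivity. For $\eta>0$, a bounded set $S\subseteq X$ is \emph{$\eta$-fat} if it contains a ball of $X$ of radius $\eta\diam(S)$. Let $\|\cdot\|$ denote the maximum norm. We say that $X$ has \emph{uniform charts in $\R^n$} if there exist $\kappa>0$ and a homeomorphism $\omega$ of $[0,\infty)$ such that, for every $x\in X$ and every real $r$ with $0<r\le\kappa\diam(X)$, some map $\psi:B(x,r)\to[0,1]^n$ satisfies
\begin{equation}\label{e:chart}
\omega^{-1}\big(d(y,z)/r\big)\le\|\psi(y)-\psi(z)\|\le\omega\big(d(y,z)/r\big)\qquad\text{for all }y,z\in B(x,r).
\end{equation}
Every subset of $\R^n$ has this property.

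\begin{theorem}\label{t:main}
Let $n$ be a positive integer, let $\eta>0$, and let $f:\R_+\to\R_+$. If $X$ has uniform charts in $\R^n$, then the class of intersection graphs of $f$-space-filling families of $\eta$-fat subsets of $X$ has asymptotic dimension at most $n$.
\end{theorem}

The charts are not required to be bi-Lipschitz, so Theorem \ref{t:main} also gives the exact value in some non-Euclidean geometries.

\begin{corollary}\label{c:manifold}
Let $X$ be a closed connected Riemannian manifold, or a Carnot group with its Carnot-Carath\'eodory metric, of topological dimension $n\geq1$. Then the class of intersection graphs of families of balls in $X$ has asymptotic dimension exactly $n$.
\end{corollary}

We now discuss the hypotheses of Theorem \ref{t:main}. First, the space-filling condition is needed. The balls $B(3\cdot4^ie_1,4^i)$, $i\ge1$, of $\R^n$ are pairwise disjoint, and they remain $\frac15$-fat when arbitrary points of the unit ball are added to them. Every finite graph can be represented in this way.

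Second, fatness cannot be traded for connectivity, or even for convexity.

\begin{theorem}\label{t:segments}
For every $n\ge3$, there exist a function $f$ and an $f$-space-filling family of axis-parallel line segments in $\R^n$ whose intersection graph has asymptotic dimension $n+1$.
\end{theorem}

Third, the charts cannot be traded for a bound on the Assouad-Nagata dimension. A metric space is \emph{doubling} if each ball is covered by a bounded number of balls of half the radius. A bounded set $S$ is \emph{$\eta$-round} if $S\cap B(v,r)$ contains a ball of radius $\eta r$ whenever $v\in S$ and $0\le r\le\diam(S)$. Non-empty round sets are fat, and round sets in doubling spaces form space-filling families \cite{DN}. The next theorem shows in particular that the bound for round sets in \cite[Corollary 1.5]{LN} is best possible.

\begin{theorem}\label{t:doubling}
For every $n\ge1$, there exist a doubling space $X$ of Assouad-Nagata dimension $n$ and a family of $\frac1{16}$-round balls of $X$ whose intersection graph has asymptotic dimension $n+1$.
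\end{theorem}

\subsection{Spheres and other boundaries}

Davies, Georgakopoulos, Hatzel and McCarty \cite{DGHM} proved that intersection graphs of spheres in $\R^n$ have asymptotic dimension at most $2n+2$, and conjectured that the true value is $n$. Liu and Norin \cite{LN} lowered the bound to $n+1$ by showing that spheres and balls give the same value. Together with their reduction, Theorem \ref{t:balls} proves the conjecture.

\begin{corollary}\label{c:spheres}
For every $n\ge2$, the class of intersection graphs of families of spheres in $\R^n$ has asymptotic dimension exactly $n$. For every $\alpha\ge1$, the same is true for families of connected sets $S$ such that $\partial K\subseteq S\subseteq K$ for some compact convex set $K\subseteq\R^n$ of aspect ratio at most $\alpha$.
\end{corollary}

\subsection{Punctured dimension}

The property of $\R^n$ behind these results is that it loses a dimension when it is punctured. For $s>0$ and a finite non-empty set $P\subseteq X$, let
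$$X(P,s)=\{x\in X:0<d(x,P)\le s\}.$$
Given a nondecreasing function $\varphi:(0,1]\to(0,1]$, we call $x,y\in X(P,s)$ \emph{$\varphi$-close} if
$$d(x,y)\le s\cdot\varphi\big(\max\{d(x,P),d(y,P)\}/s\big).$$
The \emph{punctured dimension} $\pdim(X)$ is the least integer $m\ge0$ for which there exist such a function $\varphi$ and a constant $C\ge1$ with the following property. For all $s$ and $P$, the set $X(P,s)$ has an $(m+1)$-coloring in which every monochromatic sequence whose consecutive terms are $\varphi$-close has diameter at most $Cs$.

Taking $\varphi\equiv1$ shows that $\pdim(X)$ is at most the Assouad-Nagata dimension of $X$. Theorem \ref{t:main} is the combination of the next two statements.

\begin{theorem}\label{t:charts}
If $X$ has uniform charts in $\R^n$, then $\pdim(X)\le n-1$.
\end{theorem}

\begin{theorem}\label{t:pdim}
Let $n$ be a positive integer, let $\eta>0$, and let $f:\R_+\to\R_+$. If $\pdim(X)\le n-1$, then the class of intersection graphs of $f$-space-filling families of $\eta$-fat subsets of $X$ has asymptotic dimension at most $n$.
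\end{theorem}

Theorem \ref{t:pdim} gives a sufficient condition for saving a dimension in Theorem \ref{t:LN}. We do not claim that the condition is necessary.

Our proof builds on two earlier ideas. Dvo\v{r}\'ak and Norin \cite{DN} split a space-filling family into $n+1$ tree-like parts, and Liu and Norin \cite{LN} showed that adding a tree-like part to a colored graph costs only one new color. What is new here is a partition into only $n$ tree-like parts and one part with bounded components. At each scale we puncture $X$ at points deep inside members of the family. The sets that are small compared with their distance from the punctures receive $n$ colors, which define the tree-like parts. A set that comes very near a puncture meets the member containing that puncture, and this allows us to keep the remaining sets of different scales apart.

\subsection{Organization}

Section \ref{s:prelim} collects the results that we quote. We prove Theorem \ref{t:charts} in Section \ref{s:charts} and construct the partition in Section \ref{s:partition}. Theorem \ref{t:pdim} and its consequences are derived in Section \ref{s:upper}. Section \ref{s:tight} contains the proofs of Theorems \ref{t:segments} and \ref{t:doubling}.

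\section{Preliminaries}\label{s:prelim}

We write $[n]=\{1,\dots,n\}$. Subsets of a metric space, including vertex subsets of a graph, carry the restricted metric. An \emph{$r$-component} of a set is a maximal subset in which any two points are joined by an $r$-chain. A set is \emph{$(k,R)$-centered} if it is covered by $k$ sets of diameter at most $R$.

\begin{obs}\label{o:chain}
Every $(k,R)$-centered set is $(r,k(R+r))$-controlled.
\end{obs}

\begin{proof}
Start at any term of an $r$-chain, jump to the last term lying in the same covering set, and take one step. Repeating this reaches the end of the chain in at most $k$ rounds, since no covering set is used twice. Apply this to every subchain.
\end{proof}

We use the tree-decompositions of \cite{LN}. An \emph{$r$-compliant tree-decomposition} of a finite metric space $W$ consists of a tree $T$ and a \emph{bag} $B_\tau\subseteq W$ for each node $\tau$, subject to two conditions. The nodes whose bags contain a given point induce a non-empty subtree, and any two points at distance at most $r$ share a bag. The decomposition is \emph{$(k,R)$-centered} if all its bags are. Infinite distances are allowed in the next lemma.

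\begin{lemma}[{\cite[Lemma 5.10]{LN}}]\label{l:extend}
For every positive integer $k$ and all reals $R\ge r>0$ and $D_0>0$, there exists $D$ with the following property. Let a finite metric space be partitioned into a $(3r,D_0)$-controlled set $Y$ and a set $W$ that has an $r$-compliant $(k,R)$-centered tree-decomposition. Then the space has an $(r,D)$-controlled $2$-coloring in which all points of $Y$ have color $1$.
\end{lemma}

The following theorem is used only for Corollary \ref{c:spheres}.

\begin{theorem}[{\cite[Theorem 1.9]{LN}}]\label{t:boundary}
Let $\F$ be a family of non-empty connected subsets of a connected topological space. For each $S\in\F$, let $S'$ be a closed connected set with $\partial S'\subseteq S\subseteq S'$, and suppose that no finitely many of the sets $S'$ cover the space. Let $a$ and $a'$ be the asymptotic dimensions of the classes of intersection graphs of subfamilies of $\F$ and of $\{S':S\in\F\}$, respectively. Then $a'\le a\le\max\{a',1\}$.
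\end{theorem}

\begin{lemma}[\cite{DN}]\label{l:round}
For every doubling space $X$ and $\eta>0$, there exists $f$ such that every family of $\eta$-round subsets of $X$ is $f$-space-filling. Every compact convex set in $\R^n$ of aspect ratio at most $\alpha$ is $\frac1{2\alpha n}$-round.
\end{lemma}

Finally, we record a standard compactness argument.

\begin{lemma}\label{l:compact}
If $I(\F')$ has an $(r,D)$-controlled $m$-coloring for every finite subfamily $\F'$ of $\F$, then so does $I(\F)$.
\end{lemma}

\begin{proof}
Fix such a coloring for each $\F'$. By Tychonoff's theorem there is a coloring of $\F$ that agrees on any given finite subfamily with the coloring of some finite subfamily containing it. Take a monochromatic $r$-chain in $I(\F)$, and apply this to the chain together with shortest paths between its consecutive terms. The chain has diameter at most $D$ in some $I(\F')$, and hence in $I(\F)$.
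\end{proof}

\section{Punctured dimension of spaces with charts}\label{s:charts}

We first treat a single chart, using radial projection onto the skeleton of a grid as in the deformation theorem of Federer and Fleming \cite{FF}. A related known fact is that porous subsets of $\R^n$ have Assouad-Nagata dimension at most $n-1$ \cite{Luu,LR}. We need a version in which the coloring stays coarse away from the punctures.

In this section distances in $\R^n$ are measured in the maximum norm. For $L>0$, an \emph{$L$-cube} is a set $L(z+[0,1]^n)$ with $z\in\Z^n$, and $\Sigma_L$ is the union of the boundaries of all $L$-cubes.

\begin{lemma}\label{l:cube}
Let $Q\subseteq\R^n$ contain exactly one point of each $L$-cube, and suppose that $d(Q,\Sigma_L)\ge L/4$. Then $\R^n-Q$ has an $n$-coloring such that a monochromatic sequence has diameter at most $3L$ whenever all consecutive terms $u,v$ satisfy
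\begin{equation}\label{e:step}
\|u-v\|\le\frac{\max\{d(u,Q),d(v,Q)\}}{40n}.
\end{equation}
\end{lemma}

\begin{proof}
Let $h=L/(4n)$. We first color $\Sigma_L$. A point $y\in\Sigma_L$ has a coordinate in $L\Z$, so at most $n-1$ of the numbers $d(y_i,L\Z)$ are positive. Give $y$ a color $a\in[n]$ such that none of these numbers lies in $((a-1)h,ah]$. The set
$$\{t\in\R:d(t,L\Z)\notin((a-1)h,ah]\}$$
is a union of intervals of length at most $L$, and points in different intervals are more than $h$ apart. Applying this in each coordinate shows that the coloring is $(h,L)$-controlled.

Let $K$ be an $L$-cube, let $q\in K\cap Q$, and let $\mu$ be the Minkowski functional of the box $\{u-q:u\in K\}$. Then $\|w\|/L\le\mu(w)\le4\|w\|/L$. Since $\mu$ is subadditive, it is $(4/L)$-Lipschitz. For $u\in K-\{q\}$, define $\pi(u)=q+(u-q)/\mu(u-q)\in\partial K$. For $u,v\in K-\{q\}$, writing $w=u-q$ and $w'=v-q$, we have
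$$\|\pi(u)-\pi(v)\|\le\frac{\|w-w'\|}{\mu(w)}+\frac{\|w'\|}{\mu(w')}\cdot\frac{|\mu(w')-\mu(w)|}{\mu(w)}\le\frac{5L\|u-v\|}{\|u-q\|}.$$
As $\pi$ fixes $\partial K$, these maps combine into a map $\pi:\R^n-Q\to\Sigma_L$. Give each point $u$ the color of $\pi(u)$.

Suppose that $u,v$ satisfy \eqref{e:step}, and let $\delta=\max\{d(u,Q),d(v,Q)\}$. The segment from $u$ to $v$ stays at distance at least $\delta/2$ from $Q$. Cutting it into pieces that each lie in one $L$-cube gives $\|\pi(u)-\pi(v)\|\le10L\|u-v\|/\delta\le h$. So $\pi$ maps a sequence as in the statement to a monochromatic $h$-chain, which has diameter at most $L$. The lemma follows because $\pi$ moves each point by at most $L$.
\end{proof}

We combine the charts by using successively finer grids, in the manner of the finite union theorem for asymptotic dimension (see \cite{BD08}).

\begin{proof}[Proof of Theorem \ref{t:charts}]
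Let $\kappa$ and $\omega$ be as in \eqref{e:chart}. We may assume that $\omega(t)\ge t$ for all $t$. Let $N$ be the largest size of a subset of $[0,1]^n$ with pairwise distances at least $\omega^{-1}(1/8)$. Set $D_1=1/8$, and for $i=1,\dots,N$ choose $L_i>0$ and then $D_{i+1}>0$ so that
\begin{equation}\label{e:LD}
\omega(3L_i)\le D_i/2\qquad\text{and}\qquad\omega(3D_{i+1})\le L_i/(320n).
\end{equation}
In particular $4D_{i+1}\le D_i/2$. Let $\theta=D_{N+1}$, so that $\theta\le D_{i+1}$ and $\omega(\theta)\le L_i/8$ for every $i\in[N]$. Define
$$C=\frac{\max\{1,1/\kappa\}}{\theta}\qquad\text{and}\qquad\varphi(t)=\frac1\theta\,\omega^{-1}\!\left(\frac{\omega^{-1}(\theta t)}{40n}\right).$$

Let $s$ and $P$ be given, and put $\Omega=X(P,s)$. If $s/\theta>\kappa\diam(X)$, then $\diam(X)\le Cs$ and any coloring works. Otherwise we rescale the metric so that $s=\theta$. Then every ball $B(z,1)$ has a chart $\psi_z$ satisfying \eqref{e:chart} with $r=1$. Any $\varphi$-close points $y,y'\in\Omega$ satisfy
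\begin{equation}\label{e:close}
d(y,y')\le\theta\qquad\text{and}\qquad\omega(d(y,y'))\le\frac{\omega^{-1}(\max\{d(y,P),d(y',P)\})}{40n}.
\end{equation}

Let $Z$ be a maximal subset of $\Omega$ with pairwise distances greater than $1/8$. Every ball of radius $1$ contains at most $N$ points of $Z$. Hence $Z$ is finite, and it can be partitioned greedily into sets $Z_1,\dots,Z_N$, in each of which the pairwise distances are greater than $1$.

Let $z\in Z_i$. Define $A_z$ to be the set of all $y\in\Omega\cap B(z,1)$ such that some $L_i$-cube contains $\psi_z(y)$ and meets $\psi_z(B(z,1/8))$. Since $\omega(L_i)\le1/8$, we have
$$\Omega\cap B(z,1/8)\subseteq A_z\subseteq B(z,1/4).$$
Thus the sets $A_z$ cover $\Omega$, and points of $A_z$ and $A_{z'}$ are more than $1/2$ apart for distinct $z,z'\in Z_i$. From each $L_i$-cube choose a point of $\psi_z(P\cap B(z,1))$ within distance $L_i/4$ of its center if there is one, and choose the center otherwise. The resulting set $Q_z$ satisfies the hypothesis of Lemma \ref{l:cube} with $L=L_i$.

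\claim{1} $d(\psi_z(y),Q_z)\ge\omega^{-1}(d(y,P))>0$ for every $y\in A_z$.

\pfclaim{1} For points of $Q_z$ that are images of points of $P$, the bound follows from \eqref{e:chart}. Let $q$ be any other point of $Q_z$, and let $p$ be a point of $P$ nearest to $y$. Then $p\in B(z,1)$, so $\|\psi_z(p)-q\|>L_i/4$. Also $\|\psi_z(p)-\psi_z(y)\|\le\omega(\theta)\le L_i/8$. Therefore $\|\psi_z(y)-q\|>L_i/8\ge\theta\ge\omega^{-1}(d(y,P))$.
\eclaim

The \emph{rank} of $y\in\Omega$ is the least $i$ such that $y\in A_z$ for some $z\in Z_i$. This $z$ is unique, and we give $y$ the color that Lemma \ref{l:cube}, applied to $Q_z$, gives to $\psi_z(y)$.

\claim{2} Let $i\in[N+1]$. Every monochromatic sequence of points of rank at least $i$ whose consecutive terms are $\varphi$-close has diameter at most $D_i$.

\pfclaim{2} We use downward induction on $i$; the case $i=N+1$ is vacuous. We may assume that the sequence has a term of rank $i$. Let $y,y'$ be terms of rank $i$ with no such term between them, and let $y\in A_z$ with $z\in Z_i$. By induction and \eqref{e:close}, we have $d(y,y')\le D_{i+1}+2\theta\le3D_{i+1}\le1/2$. So $y'\in A_z$ as well.

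We check that $\psi_z(y)$ and $\psi_z(y')$ satisfy \eqref{e:step} for $Q_z$. If $y'$ immediately follows $y$, this holds by \eqref{e:chart}, \eqref{e:close} and Claim 1. Otherwise, the term $y''$ following $y$ has larger rank, so it lies in $(\Omega\cap B(z,1))-A_z$. Hence $\psi_z(y'')$ is outside the cube witnessing that $y\in A_z$. As $\|\psi_z(y)-\psi_z(y'')\|\le\omega(\theta)\le L_i/8$, the point $\psi_z(y)$ is within $L_i/8$ of $\Sigma_{L_i}$. Thus $d(\psi_z(y),Q_z)\ge L_i/8$. Since $\|\psi_z(y)-\psi_z(y')\|\le\omega(3D_{i+1})\le L_i/(320n)$, we obtain \eqref{e:step}.

So all terms of rank $i$ lie in one set $A_z$, and by Lemma \ref{l:cube} they form a set of diameter at most $\omega(3L_i)\le D_i/2$. Every other term is within $D_{i+1}+\theta\le2D_{i+1}$ of this set. The total diameter is at most $D_i/2+4D_{i+1}\le D_i$.
\eclaim

Since $D_1\le1\le Cs$, the case $i=1$ of Claim 2 proves the theorem.
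\end{proof}

\section{Partitioning a fat family}\label{s:partition}

The following lemma is the main step of the paper.

\begin{lemma}\label{l:partition}
Let $n$ and $b$ be positive integers, let $\eta>0$, let $f:\R_+\to\R_+$, and let $X$ be a metric space with $\pdim(X)\le n-1$. Put $R=8b+2$. Then there exists a positive integer $k$ such that, for every finite $f$-space-filling family $\F$ of $\eta$-fat subsets of $X$, the vertex set of $I(\F)$ has a partition $(Y,W_1,\dots,W_n)$ with the following properties in the metric of $I(\F)$.
\begin{enumerate}
\item $Y$ is $(b,k(R+b))$-controlled.
\item Each $W_i$ has a $b$-compliant $(k,R)$-centered tree-decomposition.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\eta\le1$. Let $C$ and $\varphi$ witness that $\pdim(X)\le n-1$. Define
$$\gamma=\varphi(1/8),\qquad E=C+2,\qquad A=\frac{8(2b+1)}{\gamma},\qquad\Lambda=\frac{4E}{\gamma},\qquad\varepsilon=\frac{\eta}{A\Lambda}.$$
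Choose a positive integer $q$ with $E\Lambda^{-q-1}\le\varphi(\varepsilon)/3$, and let $k=\lceil f((E+1)A\Lambda^{q+1})\rceil$. For $j\in\Z$, put $s_j=\Lambda^j$ and $t_j=As_{j+1}$. Note that
\begin{equation}\label{e:scales}
(2b+1)s_{j+1}=\frac{\gamma t_j}{8},\qquad Et_{j-1}=\frac{\gamma t_j}{4},\qquad Et_{j-q-1}\le\frac{\varphi(\varepsilon)t_j}{3},\qquad\eta s_j=\varepsilon t_j.
\end{equation}

Let $\F$ be as in the statement. We write $\dist$ for the metric of $I(\F)$, while $d$ and $\diam$ refer to $X$. For $v\in\F$ and an integer $h\ge0$, let
$$\rho_h(v)=\max\{\diam(u):u\in\F,\ \dist(u,v)\le h\}.$$
If $\rho_{2b}(v)=0$, then the component of $I(\F)$ containing $v$ is a clique consisting of copies of one singleton. Such components can be added to $Y$ at the end, so we assume that there are none.

For each $v\in\F$, fix a point $x_v\in v$, called the \emph{position} of $v$. Adding up diameters along a path shows that
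\begin{equation}\label{e:path}
\text{if $\dist(v,w)\le h\le2b$, then $w\subseteq B\big(x_v,(2b+1)\rho_h(v)\big)$.}
\end{equation}
Let $\lambda(v)$ be the integer $j$ with $s_j\le\rho_{2b}(v)<s_{j+1}$. Choose $a(v)\in\F$ with $\dist(v,a(v))\le2b$ and $\diam(a(v))=\rho_{2b}(v)$. By fatness, there is a point $z_v$ with
\begin{equation}\label{e:hole}
B(z_v,\eta s_{\lambda(v)})\subseteq a(v).
\end{equation}
By \eqref{e:scales} and \eqref{e:path}, we have $d(x_v,z_v)\le t_{\lambda(v)}/8$.

We now assign a \emph{level} $\ell(v)$ to every vertex. We process the integers $j$ in decreasing order, starting from the largest value of $\lambda$. Step $j$ is as follows.
\begin{itemize}
\item Let $N_j$ be the set of vertices $v$ with $\lambda(v)=j$ that have no level yet.
\item Let $P_j$ be a maximal subset of $\{z_v:v\in N_j\}$ with pairwise distances greater than $t_j/2$.
\item Give level $j$ to every vertex $v$ that has no level yet and satisfies $\lambda(v)\ge j-q$ and $d(x_v,P_j)\le t_j$. (If $P_j=\emptyset$, there is no such vertex.)
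\end{itemize}
Every $v\in N_j$ receives level $j$, because $d(x_v,P_j)\le t_j/8+t_j/2$. Hence every vertex receives a level, and
\begin{equation}\label{e:level}
\lambda(v)\le\ell(v)\le\lambda(v)+q.
\end{equation}
It follows from \eqref{e:scales}, \eqref{e:path} and \eqref{e:level} that
\begin{equation}\label{e:neighbor}
\text{if $\ell(v)=j$ and $\dist(v,w)\le b$, then $d(x_v,x_w)\le\gamma t_j/8\le t_j/8$.}
\end{equation}

The first claim says that the $q$ levels just below $j$ do not occur near $P_j$.

\claim{1} If $j-q\le\ell(w)<j$, then $d(x_w,P_j)>t_j/2$.

\pfclaim{1} Let $i=\ell(w)$. There exists $v\in N_i$ with $d(x_w,z_v)\le t_i$, so $d(x_w,x_v)\le2t_i\le t_j/2$. The vertex $v$ still had no level after step $j$, although $\lambda(v)=i\ge j-q$. Thus $d(x_v,P_j)>t_j$, and the claim follows.
\eclaim

Define $Y$ to be the set of vertices $v$ such that, with $j=\ell(v)$,
$$d(x_v,P_j)\le t_j/8\qquad\text{and}\qquad\rho_b(v)\ge s_{j-q}.$$

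\claim{2} For every $b$-chain in $Y$, there exist $j\in\Z$ and $p\in P_j$ such that all terms have level $j$ and have their positions in $B(p,t_j/8)$.

\pfclaim{2} Let $v,w\in Y$ with $\dist(v,w)\le b$, and let $j=\ell(v)$. Then $\rho_{2b}(w)\ge\rho_b(v)\ge s_{j-q}$, so $\lambda(w)\ge j-q$. Also $d(x_w,P_j)\le t_j/4$ by \eqref{e:neighbor}. Hence $w$ receives its level no later than step $j$, that is, $\ell(w)\ge\ell(v)$. By symmetry the two levels are equal. Points of $P_j$ within $t_j/8$ of $x_v$ and of $x_w$, respectively, are at most $3t_j/8$ apart, and so they coincide.
\eclaim

Now let $v\notin Y$ have level $j$. We claim that
\begin{equation}\label{e:away}
\varepsilon t_j<d(x_v,P_j)\le t_j.
\end{equation}
The upper bound holds by construction. If the lower bound fails, then by \eqref{e:scales} and \eqref{e:hole} we have $x_v\in a(u)$ for some $u\in N_j$. Then $\dist(v,a(u))\le1$, so $\rho_b(v)\ge s_j$. As $\varepsilon\le1/8$, this gives $v\in Y$, a contradiction. This is the only place where we use that the ball in \eqref{e:hole} lies in a member of $\F$.

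For each $j$ with $P_j\neq\emptyset$, fix an $n$-coloring $c_j$ of $X(P_j,t_j)$ as in the definition of punctured dimension. By \eqref{e:away}, we can partition $\F-Y$ into the sets
$$W_i=\{v\in\F-Y:c_{\ell(v)}(x_v)=i\},\qquad i\in[n].$$

\claim{3} Let $i\in[n]$ and $j\in\Z$. If all terms of a $b$-chain in $W_i$ have level at most $j$, then their positions form a set of diameter at most $Et_j$.

\pfclaim{3} We use induction on $j$; the claim is vacuous when $j$ is smaller than all levels. For $v\in W_i$ of level $j$, let
$$\sigma(v)=t_j\cdot\varphi\big(d(x_v,P_j)/t_j\big)\le t_j.$$
We first prove two estimates for such a vertex $v$.
\begin{itemize}
\item[(i)] If $\dist(v,w)\le b$, then $d(x_v,x_w)\le\sigma(v)/3$.
\item[(ii)] If $w_1,\dots,w_h$ is a $b$-chain in $W_i$ whose levels are less than $j$, and $\dist(v,w_1)\le b$, then its positions form a set of diameter at most $\sigma(v)/3$.
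\end{itemize}

Suppose first that $d(x_v,P_j)>t_j/8$. Then $\sigma(v)\ge\gamma t_j$. So (i) follows from \eqref{e:neighbor}, and (ii) follows from the induction hypothesis because $Et_{j-1}=\gamma t_j/4$.

Suppose next that $d(x_v,P_j)\le t_j/8$. Then $\rho_b(v)<s_{j-q}$, since $v\notin Y$. By \eqref{e:away} and \eqref{e:scales},
$$\sigma(v)/3\ge\varphi(\varepsilon)t_j/3\ge Et_{j-q-1}\ge(2b+1)s_{j-q}.$$
So (i) follows from \eqref{e:path}. For (ii), the induction hypothesis and \eqref{e:neighbor} show that every position of the chain is within $t_j/8+t_j/8+Et_{j-1}\le t_j/2$ of $P_j$. By Claim 1, all levels in the chain are therefore at most $j-q-1$. A second use of the induction hypothesis bounds the diameter by $Et_{j-q-1}\le\sigma(v)/3$. This proves (i) and (ii).

Now consider a chain as in the claim. By induction we may assume that it has a term of level $j$. Let $v,v'$ be terms of level $j$ with no such term between them. By (i) and (ii),
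$$d(x_v,x_{v'})\le\tfrac23\sigma(v)+\tfrac13\sigma(v')\le\max\{\sigma(v),\sigma(v')\}.$$
Thus $x_v$ and $x_{v'}$ are $\varphi$-close in $X(P_j,t_j)$, and both have color $i$ under $c_j$. Hence the positions of the terms of level $j$ form a set of diameter at most $Ct_j$. By (i) and (ii), applied to the chain or its reverse, every other position is within $2t_j/3$ of this set. The total diameter is at most $(C+4/3)t_j\le Et_j$.
\eclaim

It remains to turn these bounds in $X$ into bounds in $I(\F)$. For $x\in X$ and $j\in\Z$, let $M(x,j)$ be the set of vertices $u$ such that $\ell(u)\ge j$ and $\dist(u,w)\le b$ for some vertex $w$ with $d(x_w,x)\le Et_j$.

\claim{4} $M(x,j)$ is $(k,R)$-centered in $I(\F)$.

\pfclaim{4} Let $u\in M(x,j)$, and let $w$ be as in the definition. By \eqref{e:level}, we have $\diam(a(u))\ge s_{j-q}$. Take a path of length at most $3b$ from $w$ to $a(u)$, and let $S_u$ be its first vertex of diameter at least $s_{j-q}$. Then $\dist(u,S_u)\le4b$, and $S_u$ has a point within $3bs_{j-q}\le t_j$ of $x_w$. So $S_u$ meets $B(x,(E+1)t_j)$.

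Choose a maximal pairwise disjoint subfamily of $\{S_u:u\in M(x,j)\}$. It has at most $f((E+1)t_j/s_{j-q})\le k$ members, and every $S_u$ meets one of them. The balls of radius $4b+1$ in $I(\F)$ around these members cover $M(x,j)$, and each has diameter at most $R$.
\eclaim

By Claim 2, every $b$-chain in $Y$ lies in some $M(p,j)$. So Statement 1 follows from Claim 4 and Observation \ref{o:chain}.

To prove Statement 2, fix $i\in[n]$ and a finite interval $J$ of integers containing all levels. Let $T$ have a node $(j,K)$ for each $j\in J$ and each $b$-component $K$ of $\{w\in W_i:\ell(w)\le j\}$. For $j<\max J$, the parent of $(j,K)$ is the node $(j+1,K')$ with $K\subseteq K'$. The nodes with $j=\max J$ are the children of an extra root with an empty bag. Define
$$B_{(j,K)}=\{u\in W_i:\ell(u)\ge j\text{ and }\dist(u,K)\le b\}.$$

Let $u\in W_i$. Among the nodes with first coordinate $\ell(u)$, exactly one has $u$ in its bag, namely the one whose component contains $u$. If $u\in B_{(j,K)}$ and $j<\ell(u)$, then $u$ also lies in the bag of the parent of $(j,K)$. So the nodes whose bags contain $u$ induce a non-empty subtree. If $u,u'\in W_i$ satisfy $\dist(u,u')\le b$ and $\ell(u)\le\ell(u')$, then both lie in the bag of the node $(\ell(u),K)$ with $u\in K$. Thus we have a $b$-compliant tree-decomposition. Finally, Claim 3 gives $B_{(j,K)}\subseteq M(x_w,j)$ for any $w\in K$, so every bag is $(k,R)$-centered by Claim 4.
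\end{proof}

\section{Asymptotic dimension of fat families}\label{s:upper}

\begin{proof}[Proof of Theorem \ref{t:pdim}]
Let $r$ be a positive integer. Put $r_i=3^{n-i}r$ for $0\le i\le n$, and let $k$ and $R$ be given by Lemma \ref{l:partition} for $b=r_0$. Let $D_0=k(R+b)$. For $i\in[n]$, let $D_i$ be given by Lemma \ref{l:extend} for the parameters $k,R,r_i,D_{i-1}$. Put $D=\max_iD_i$. By Lemma \ref{l:compact}, it suffices to find an $(r,D)$-controlled $(n+1)$-coloring of $I(\F)$ for every finite $f$-space-filling family $\F$ of $\eta$-fat sets.

Take the partition $(Y,W_1,\dots,W_n)$ from Lemma \ref{l:partition}, and let $Y_0=Y$. Suppose that $Y_{i-1}$ has been defined and is $(r_{i-1},D_{i-1})$-controlled. We have $r_{i-1}=3r_i$, and the tree-decomposition of $W_i$ is $r_i$-compliant. So Lemma \ref{l:extend} partitions $Y_{i-1}\cup W_i$ into two $(r_i,D_i)$-controlled sets $Y_i$ and $U_i$. After $n$ steps, the sets $U_1,\dots,U_n,Y_n$ partition $\F$, and each of them is $(r,D)$-controlled.
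\end{proof}

Theorems \ref{t:charts} and \ref{t:pdim} together prove Theorem \ref{t:main}. For the matching lower bounds we use the following standard argument.

\begin{lemma}\label{l:lower}
If a metric space $X$ contains a homeomorphic copy of $[0,1]^n$, then the class of intersection graphs of families of balls in $X$ has asymptotic dimension at least $n$.
\end{lemma}

\begin{proof}
Suppose that all these graphs have $(1,D)$-controlled $m$-colorings. For $t>0$, take a maximal set $Z\subseteq X$ with pairwise distances greater than $t$, and color the balls $B(z,2t)$, $z\in Z$, in this way. For each monochromatic component, take the union of the corresponding open balls of radius $2t$. These open sets cover $X$ and have diameter at most $4t(D+1)$, and no point lies in more than $m$ of them. As $t$ is arbitrary, Lebesgue's covering theorem gives $m\ge n+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:balls}]
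Balls have aspect ratio $1$. By Lemma \ref{l:round}, compact convex sets of aspect ratio at most $\alpha$ are $\frac1{2\alpha n}$-fat and form an $f$-space-filling family, where $f$ depends only on $n$ and $\alpha$. The upper bounds follow from Theorem \ref{t:main}, and the lower bounds from Lemma \ref{l:lower}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:manifold}]
On a closed Riemannian manifold, normal coordinates are uniformly bi-Lipschitz on all sufficiently small balls, so their rescalings are uniform charts. In a Carnot group, a translation and a dilation carry any ball $B(x,r)$ onto the unit ball and divide all distances by $r$. The unit ball is compact and embeds topologically in $[0,1]^n$. This embedding and its inverse are uniformly continuous, so again we obtain uniform charts.

In both cases $X$ is doubling and geodesic. Balls in a geodesic space are $\frac12$-round. Indeed, let $S$ be a ball with center $x$, let $v\in S$, and let $r\le\diam(S)$. If $v'$ is the point at distance $\min\{r/2,d(v,x)\}$ from $v$ on a geodesic from $v$ to $x$, then $B(v',r/2)\subseteq S\cap B(v,r)$. Now apply Lemma \ref{l:round}, Theorem \ref{t:main} and Lemma \ref{l:lower}.
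\end{proof}

\begin{proof}[Proof of Corollary \ref{c:spheres}]
Spheres in $\R^n$ are connected for $n\ge2$, and finitely many compact sets do not cover $\R^n$. Apply Theorem \ref{t:boundary}, taking $S'$ to be the ball bounded by $S$ in the first case and the set $K$ in the second. In both cases $a'=n$ by Theorem \ref{t:balls}, and so $a=n$.
\end{proof}

\section{Tightness of the hypotheses}\label{s:tight}

Both constructions are modeled on the hyperbolic space $\mathbb H^{n+1}$, which has asymptotic dimension $n+1$ \cite{G93,BS}. A \emph{dyadic cube of order $k$} is a set $2^k(z+[0,1]^n)$ with $k\in\Z$ and $z\in\Z^n$. We write $c_Q$ for the center of a dyadic cube $Q$. The \emph{parent} of a dyadic cube of order $k$ is the dyadic cube of order $k+1$ containing it. Let $\Gamma$ be the graph on the dyadic cubes in which each cube is adjacent to its parent and to the cubes of the same order with which it shares a facet.

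It is well known that $\Gamma$ is quasi-isometric to $\mathbb H^{n+1}$. To see this, send a cube $Q$ of order $k$ to the point $(c_Q,2^k)$ of the upper half-space. The image is coarsely dense, and edges have bounded hyperbolic length. Cubes whose images are at bounded distance have comparable sides and lie a bounded number of side lengths apart, so they are at bounded distance in $\Gamma$. Since asymptotic dimension is a quasi-isometry invariant, we obtain the following.

\begin{obs}\label{o:dyadic}
Let $\F$ be a family of sets, let $g:\F\to V(\Gamma)$ be a surjection, and let $M$ be a constant. Suppose that
\begin{enumerate}
\item intersecting members of $\F$ have images at distance at most $M$ in $\Gamma$, and
\item members with equal or adjacent images are at distance at most $M$ in $I(\F)$.
\end{enumerate}
Then $g$ is a quasi-isometry, and $I(\F)$ has asymptotic dimension $n+1$.
\end{obs}

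\begin{proof}[Proof of Theorem \ref{t:segments}]
Let $H_k$ be the set of odd multiples of $2^{k-1}$. For a dyadic cube $Q$ of order $k$, let $\F_Q$ consist of the axis-parallel segments of length $2^k$ in $Q$ whose $n-1$ constant coordinates all lie in $H_k\cup H_{k+1}$. We say that these segments have \emph{order} $k$. Let $\F$ be the disjoint union of the families $\F_Q$, and let $g$ map $\F_Q$ to $Q$.

The projection of $Q$ to each axis contains exactly two points of $H_k\cup H_{k+1}$, namely the corresponding coordinates of the centers of $Q$ and of its parent. So $\F_Q$ consists of $n2^{n-1}$ segments, which extend the edges of the box having these two centers as opposite corners. Hence $I(\F_Q)$ is connected. The union of $\F_Q$ contains the centers of $Q$, of its parent, and of all facets of $Q$. This gives the second condition of Observation \ref{o:dyadic}.

Consider segments of orders $k$ and $k'\ge k+2$. Since $2(n-1)>n$, some coordinate is constant on both. Its value lies in $H_k\cup H_{k+1}$ on the first segment and in $2^{k+1}\Z$ on the second. Therefore
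\begin{equation}\label{e:apart}
\text{segments of orders $k$ and $k'\ge k+2$ are at distance at least $2^{k-1}$.}
\end{equation}
So intersecting segments come from intersecting cubes whose orders differ by at most one. This gives the first condition of Observation \ref{o:dyadic}, and hence $I(\F)$ has asymptotic dimension $n+1$.

Finally, let $r,s>0$. A ball of radius $r$ meets at most $n2^{n-1}(2r/2^k+2)^n$ segments of order $k$, which is at most $n2^{n-1}(2r/s+2)^n$ when $2^k\ge s$. By \eqref{e:apart}, the ball meets segments of at most two orders $k$ with $2^k>4r$. The number of orders with $s\le2^k\le4r$ is bounded in terms of $r/s$. Thus $\F$ is $f$-space-filling for a function $f$ depending only on $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:doubling}]
For a dyadic cube $Q$ of order $k$, let $p_Q=(c_Q,2^{k+2})\in\R^{n+1}$. Let $X$ be the union of $\R^n\times\{0\}$ and all the points $p_Q$, with the maximum norm. As a subset of $\R^{n+1}$, the space $X$ is doubling. If $Q$ has order $k$, then $p_Q$ is at distance at least $2^k$ from all other points of $X$.

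Choose $c$ such that $\R^n$ has an $(r,cr)$-controlled $(n+1)$-coloring for every $r>0$. Give each point of $X$ the color of its projection to $\R^n$. A point whose last coordinate exceeds $4r$ is more than $r$ away from all other points, so this coloring is $(r,\max\{c,4\}r)$-controlled. Since $X$ contains $\R^n$, its Assouad-Nagata dimension is exactly $n$.

For $Q$ of order $k$, let $S_Q$ be the ball of $X$ with center $p_Q$ and radius $2^{k+1}$. It consists of the points $p_{Q'}$ such that $Q'$ has order $k$ or $k-1$ and $\|c_Q-c_{Q'}\|\le2^{k+1}$. In particular, it contains $p_{Q'}$ whenever $Q$ is the parent of $Q'$, or $Q'$ has order $k$ and shares a facet with $Q$. So the map $S_Q\mapsto Q$ satisfies both conditions of Observation \ref{o:dyadic}, and the intersection graph of these balls has asymptotic dimension $n+1$.

If $v\in S_Q$ and $r\le\diam(S_Q)\le2^{k+2}$, then $r/16<2^{k-1}$, and so $B(v,r/16)=\{v\}$. Hence every $S_Q$ is $\frac1{16}$-round.
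\end{proof}

\begin{thebibliography}{99}

\bibitem{BD08} G.~Bell and A.~Dranishnikov, Asymptotic dimension, \emph{Topology Appl.} 155 (2008), 1265--1296.

\bibitem{BBEGLPS} M.~Bonamy, N.~Bousquet, L.~Esperet, C.~Groenland, C.-H.~Liu, F.~Pirot and A.~Scott, Asymptotic dimension of minor-closed families and Assouad-Nagata dimension of surfaces, \emph{J. Eur. Math. Soc.} 26 (2024), 3739--3791.

\bibitem{BS} S.~Buyalo and V.~Schroeder, \emph{Elements of Asymptotic Geometry}, European Mathematical Society, 2007.

\bibitem{Dav} J.~Davies, String graphs are quasi-isometric to planar graphs, preprint, 2025.

\bibitem{DGHM} J.~Davies, A.~Georgakopoulos, M.~Hatzel and R.~McCarty, Strongly sublinear separators and bounded asymptotic dimension for sphere intersection graphs, \emph{SoCG 2025}, LIPIcs 332, 36:1--36:16; arXiv:2504.00932.

\bibitem{DN} Z.~Dvo\v{r}\'ak and S.~Norin, Asymptotic dimension of intersection graphs, arXiv:2202.07293.

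\bibitem{FF} H.~Federer and W.~H.~Fleming, Normal and integral currents, \emph{Ann. of Math.} 72 (1960), 458--520.

\bibitem{G93} M.~Gromov, Asymptotic invariants of infinite groups, in \emph{Geometric Group Theory, Vol.~2}, London Math. Soc. Lecture Note Ser. 182, Cambridge University Press, 1993.

\bibitem{LR} E.~Le Donne and T.~Rajala, Assouad dimension, Nagata dimension, and uniformly close metric tangents, \emph{Indiana Univ. Math. J.} 64 (2015), 21--54.

\bibitem{LN} C.-H.~Liu and S.~Norin, Nerve-type and invariance theorems for asymptotic dimension, arXiv:2607.24146, 2026.

\bibitem{Luu} J.~Luukkainen, Assouad dimension: antifractal metrization, porous sets, and homogeneous measures, \emph{J. Korean Math. Soc.} 35 (1998), 23--76.

\end{thebibliography}

\end{document}
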